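\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PM}{\mathcal{P}(M)}
\newcommand{\ve}{\varepsilon}
\newcommand{\TV}[1]{\left|#1\right|_{\mathrm{TV}}}
\newcommand{\sharpP}{\#\mathbf{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Which noise removes computational intractability in dynamics?}
\author{Claude}
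\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equilibrium statistics of a computable dynamical system can be non-computable. Braverman, Grigo and Rojas proved that uniform noise of almost any size makes them computable, and conjectured that non-computability in finite dimension is never robust.

We determine exactly which additive noise has this effect. If a computable noise law on the torus is not singular with respect to Lebesgue measure, then all ergodic measures of every perturbed computable map are computable. If it is singular, then some computable map has no computable invariant measure at all after the perturbation. The first statement holds on any effectively compact space under Doeblin's condition, and has no exceptional noise levels. The second applies to noise that is atomless and fully supported. We also determine the worst-case cost of the computation: for polynomial-time maps with uniform noise, evaluating an ergodic measure is as hard as $\sharpP$, and no harder.
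\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and statement of the results}

A computer can follow a dynamical system for any finite time, and still be unable to describe its equilibria. For instance, there is a computable map of the circle none of whose invariant measures is computable \cite{GHR}. Braverman, Grigo and Rojas \cite{BGR} conjectured that, in finite dimension, phenomena of this kind do not survive noise.

In their model, a state $x$ of a compact space $M$ is moved to $f(x)$ and then replaced by a random point with law $Q_{f(x)}$. Their main theorem concerns the case where $f$ is computable and $Q_y$ is uniform on the $\ve$-ball about $y$. It says that for all but countably many $\ve$, every ergodic measure of the resulting Markov chain is computable. The exceptional set depends on $f$, so the theorem gives no guarantee at a prescribed noise level. It also does not identify the property of the noise that is responsible.

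\begin{problem}\label{prob}
For which noise are the ergodic measures computable, whatever the computable map $f$?
\end{problem}

We answer this completely for \emph{additive noise} on the torus $\T^d=\R^d/\mathbb{Z}^d$. This is the system
\[
X_{t+1}=f(X_t)+\xi_t,\qquad \xi_0,\xi_1,\dots\ \text{independent with law }\nu,
\]
which we denote by $(f,\nu)$. The law $\nu$ is \emph{singular} if it is carried by a set of Lebesgue measure zero.

\medskip
\noindent\textbf{Main Theorem.} {\em For a computable probability measure $\nu$ on $\T^d$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\nu$ is not singular.
\item For every computable $f$, all ergodic measures of $(f,\nu)$ are computable.
\item For every computable $f$, at least one invariant measure of $(f,\nu)$ is computable.
\end{enumerate}}

The implication (2)$\Rightarrow$(3) is trivial. The other two follow from Theorems~A and~B, which say more. Definitions are in Section~\ref{sec:prelim}.

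\medskip
\noindent\textbf{Theorem A.} {\em Let $f$ be a computable map and $Q$ a computable noise on an effectively compact space $M$.
\begin{enumerate}[(i)]
\item If some power of the transition kernel satisfies Doeblin's condition, then there are finitely many ergodic measures, and all of them are computable.
\item Suppose that $r>0$ is rational and that $Q_y,Q_{y'}$ are not mutually singular whenever $\dist(y,y')<r$. Then the number $N$ of ergodic measures is finite, and a single algorithm computes all of them from $f$, $Q$, $r$ and $N$.
\end{enumerate}
Both parts apply to all non-singular additive noise, and to uniform noise on $\ve$-balls for every $\ve>0$.}
\medskip

If $\ve$ is not a computable number, the algorithm receives it as an oracle; this is needed even for constant $f$. The absolutely continuous part of $\nu$ may have arbitrarily small mass, and need not be computable. The input $N$ in (ii) cannot be omitted (Remark~\ref{rem:advice}).

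Our main contribution is the converse.

\medskip
\noindent\textbf{Theorem B.} {\em Let $\nu$ be a computable singular probability measure on $\T^d$.
\begin{enumerate}[(i)]
\item There is a computable $f$ such that $(f,\nu)$ has no computable invariant measure. In fact, every invariant measure computes a set separating two fixed recursively inseparable sets.
\item Unless $\nu$ is carried by $d$ points, such maps $f$ are uniformly dense among the continuous maps of $\T^d$.
\item If $\nu$ has no atoms, each map in this dense set can be chosen so that the conclusion of (i) holds simultaneously for all noise laws $\nu'$ with $\nu'\le C\nu$ for some constant $C$.
\end{enumerate}}

Here is an example. Generate the binary digits of a point of $[0,1]$ by independent tosses of a coin with rational bias $p\in(0,1)$. Subtract $1/2$, and condition on the result lying in $(-\ve,\ve)$. For $p=1/2$ this is the noise of \cite{BGR}, and Theorem~A applies for every $f$ and every $\ve$. For any other $p$, Theorem~B gives one computable circle map that has no computable invariant measure for \emph{any} $\ve>0$. For almost every $\ve$, an oracle for $\ve$ does not help, since the oracles that compute a separating set have measure zero \cite{JS}.

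Finally, we consider the cost of the computation. Call a measure \emph{efficiently samplable} if it can be sampled within total variation distance $2^{-n}$ in time polynomial in $n$ (Definition~\ref{def:samp}). The uniform law on a ball of rational radius is an example.

\medskip
\noindent\textbf{Theorem C.} {\em
\begin{enumerate}[(i)]
\item If $f\colon\T^d\to\T^d$ is polynomial-time computable and $\nu$ is efficiently samplable, then every ergodic measure $\mu$ of $(f,\nu)$ is efficiently samplable. The measure of a rational box can be computed within $2^{-n}$ in polynomial time with one query to a $\sharpP$ function.
\item For every rational $\ve\in(0,1/4]$ there is a Lipschitz, polynomial-time computable circle map with the following property. Under uniform noise on $[-\ve,\ve]$ it has a unique invariant measure, and computing the measure of a rational interval within $2^{-n}$ is $\sharpP$-hard.
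\end{enumerate}}

Thus the ergodic measures of all these systems can be evaluated in polynomial time if and only if $\mathbf{FP}=\sharpP$.

\subsection{Comparison with previous work}

The authors of \cite{BGR} remark that uniform noise can be replaced by computable absolutely continuous noise. Braverman, Rojas and Schneider \cite{BRS15} later stated the theorem for uniform and Gaussian noise without an exceptional set, referring to \cite{BGR} for the proof. They also postulated that systems of finite \emph{memory} have computable long-term behavior. Corollary~\ref{cor:memory} proves this for the ergodic measures of computable systems on effectively compact spaces.

The ingredients of Theorem~A(i) are known. One is the classical theory of Doeblin's condition \cite{YK,Doob}. The other is the computability of isolated invariant measures, due to Galatolo, Hoyrup and Rojas \cite{GHR}. For the finiteness of ergodic measures under absolutely continuous noise, see also \cite{Ara,BNNT}. Certified numerical methods for regular noise are developed in \cite{GMN,GLMN,BV}.

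We know of no earlier version of Theorem~B, apart from the noiseless example of \cite{GHR}, which we reuse when $\nu$ is a point mass. The negative results of \cite{MS} concern zero-noise limits of cellular automata, and those of \cite{GZ} concern robustness under deterministic perturbations. Our construction borrows the idea of coding over a noisy channel. It also uses a hierarchy in which reliable levels repair unreliable ones, a principle familiar from the work of G\'acs \cite{Gacs}.

As for complexity, \cite[Theorem B]{BGR} reaches precision $\delta$ in time $\mathrm{poly}(1/\delta)$ and space $\mathrm{poly}(\log 1/\delta)$, assuming unique ergodicity. Theorem~C drops that assumption and gives matching upper and lower bounds. The lower bound adapts Friedman's proof that integration is $\sharpP$-hard \cite{Fri,Ko}. The sharper bounds of \cite[Theorem C]{BGR} and \cite{BRS17} assume analytic noise and an integrability or analyticity condition on $f$, and we do not improve them.

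\subsection{Discussion}

Read as a statement about invariant measures under additive noise, the conjecture of \cite{BGR} holds precisely for non-singular noise. Unpredictability of the noise is not enough. A singular law can spread a point over the whole space and still leave room for unboundedly many bits at small scales.

Two natural extensions are examined in Section~\ref{sec:limits}. First, the maps in Theorem~B cannot in general be taken Lipschitz. We do not characterize the noise that works for all Lipschitz maps. Second, for state-dependent noise, non-computable ergodic measures occur whenever Doeblin's condition fails everywhere in some ball. This settles Problem~\ref{prob} for fully supported noise on the circle. In general, we leave open the case where the condition fails only near a nowhere dense set.

\section{Preliminaries}\label{sec:prelim}

\subsection{Random perturbations}

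Let $M$ be a compact metric space, and let $\PM$ be the space of its Borel probability measures with the weak topology. We write $\TV{\lambda-\lambda'}=\sup_A|\lambda(A)-\lambda'(A)|$. A \textbf{noise} is a continuous map $y\mapsto Q_y$ from $M$ to $\PM$. Together with a continuous $f\colon M\to M$, it defines the transition kernel $P(x,\cdot)=Q_{f(x)}$, which maps continuous functions to continuous functions. Additive noise is the case $Q_y=\nu_y$, where $\nu_y(A)=\nu(A-y)$. Distance on $\T^d$ is denoted by $|x-y|$.

A measure $\mu\in\PM$ is \textbf{invariant} if $\mu P=\mu$, and \textbf{ergodic} if it is an extreme point of the set of invariant measures. We use the following standard facts \cite{Kif}. Invariant measures exist, and each is an average of ergodic ones. Distinct ergodic measures are mutually singular. If $\mu$ is ergodic and $\varphi$ is continuous, the Ces\`aro averages of $P^n\varphi$ converge to $\int\varphi\,d\mu$ in $L^2(\mu)$.

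\begin{definition}
A family $(Q_y)_{y\in M}$ of probability measures is \textbf{Doeblin on} $W\subset M$ if there are $m\in\PM$ and $\gamma>0$ such that
\[
y\in W,\quad m(A)\le\gamma\quad\Longrightarrow\quad Q_y(A)\le1-\gamma .
\]
When $W=M$ we say that it satisfies \textbf{Doeblin's condition}.
\end{definition}

If $Q$ satisfies Doeblin's condition, then so does $P$, for every $f$.

\begin{theorem}[{\cite{YK}; \cite[Chapter V, \S5]{Doob}}]\label{thm:doeblin}
Suppose that some power of $P$ satisfies Doeblin's condition. Then there are finitely many ergodic measures $\mu_1,\dots,\mu_N$. Moreover, there are Borel functions $a_i\ge0$ with $\sum_i a_i=1$, an integer $p\ge 1$, and constants $C$ and $\theta<1$ such that, for all $x$ and $t$,
\begin{equation}\label{eq:mix}
\TV{\frac1p\sum_{j=0}^{p-1}P^{t+j}(x,\cdot)-\sum_{i=1}^N a_i(x)\mu_i}\le C\theta^t .
\end{equation}
\end{theorem}

\begin{lemma}\label{lem:additive}
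If $\nu$ is not singular, then $(\nu_y)$ satisfies Doeblin's condition, and there is $r>0$ such that $\nu_y,\nu_{y'}$ are not mutually singular when $|y-y'|<r$. If $\nu$ is singular, then $(\nu_y)$ is not Doeblin on any nonempty open set.
\end{lemma}

\begin{proof}
In the first case $\nu\ge\rho\cdot\vol$ for a function $0\le\rho\le1$ with $c=\int\rho>0$. If $\vol(A)\le c/2$, then $\nu_y(\T^d\setminus A)\ge c/2$, which is Doeblin's condition. The existence of $r$ follows from the continuity of translation in $L^1$, applied to $\rho$.

In the second case, take a Borel set $A$ with $\nu(A)=1$ and $\vol(A)=0$. For any probability measure $m$, Fubini's theorem gives $\int m(A+y)\,dy=0$. So for almost every $y$ we have $m(A+y)=0$, while $\nu_y(A+y)=1$.
\end{proof}

When Doeblin's condition fails, the noise can transmit any number of messages with small error.

\begin{lemma}[Codewords]\label{lem:code}
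Suppose that $Q$ is not Doeblin on any of the sets $U_1,\dots,U_n$, and let $\delta>0$. Then there are points $y_i\in U_i$ and disjoint compact sets $K_i$ with $Q_{y_i}(K_i)>1-\delta$.
\end{lemma}

\begin{proof}
Let $\gamma=\delta/n^2$. Given $y_1,\dots,y_{i-1}$, let $m$ be the average of $Q_{y_1},\dots,Q_{y_{i-1}}$; for $i=1$ take any $m$. Choose $y_i\in U_i$ and $A_i$ with $m(A_i)\le\gamma$ and $Q_{y_i}(A_i)>1-\gamma$. Then $Q_{y_j}(A_i)\le n\gamma$ for $j<i$. The sets $A_i\setminus\bigcup_{l>i}A_l$ are disjoint, and the $i$-th has $Q_{y_i}$-measure greater than $1-\gamma-n(n-1)\gamma\ge1-\delta$. Conclude by inner regularity.
\end{proof}

\subsection{Computability of probability measures}

We use the framework of computable metric spaces, as in \cite{BGR,GHR,HR}. A \emph{simple ball} has its center in the distinguished dense sequence and has rational radius. A set is \textbf{effectively open} if it is the union of a recursively enumerable family of simple balls, and \textbf{effectively closed} if its complement is effectively open. A map is \textbf{computable} if the preimages of simple balls are uniformly effectively open. A compact space is \textbf{effectively compact} if one can enumerate its finite covers by simple balls.

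With the Wasserstein distance $W_1$, the space $\PM$ is again a computable metric space. A measure is \textbf{computable} if it is a computable point of $\PM$, and a noise is \textbf{computable} if it is a computable map $M\to\PM$. For example, $y\mapsto\nu_y$ is computable when $\nu$ is. We say that $\mu$ \emph{computes} a set $S$ if $S$ is decidable relative to every sequence of $2^{-n}$-approximations of $\mu$.

The following facts are proved in \cite{GHR,HR}. They hold uniformly in the data, and relative to any oracle.
\begin{enumerate}[(E1)]
\item In an effectively compact space, the inclusion of an effectively closed set in an effectively open set is semi-decidable. An effectively closed singleton is a computable point. A computable map has a computable modulus of continuity.
\item If $M$ is effectively compact, so is $\PM$. For computable $\varphi\colon M\to\R$, the map $\mu\mapsto\int\varphi\,d\mu$ is computable. For effectively open $U$ and rational $q$, the set $\{\mu:\mu(U)>q\}$ is effectively open.
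\end{enumerate}
If $f$ and $Q$ are computable, so is $\mu\mapsto\mu P$. Hence the set $\mathcal I=\{\mu:W_1(\mu P,\mu)=0\}$ of invariant measures is effectively closed.

For $i\in\{0,1\}$, let $H_i$ be the set of $e\ge1$ such that the $e$-th Turing machine halts on input $e$ with output $i$. These sets are disjoint and recursively enumerable. A \textbf{separator} is a set that contains $H_1$ and is disjoint from $H_0$. By the usual diagonal argument, no separator is decidable.

For polynomial-time computable real functions we follow \cite{Ko}. Such a function has a polynomial modulus of continuity: it varies by at most $2^{-n}$ on sets of diameter $2^{-\mathrm{poly}(n)}$.

\section{Proof of Theorem A}

\subsection{Outline of the proof}

The algorithm of \cite{BGR} locates a trapping region around each ergodic measure, and the exceptional values of $\ve$ arise in that step. We do not look for trapping regions. It is enough to find an open set that has measure zero for one ergodic measure and positive measure for all the others. In (i), such a set exists because the supports are disjoint. In (ii), it is found by a search and certified by counting.

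\subsection{The algorithm}

\begin{lemma}[Isolation]\label{lem:isolate}
Suppose that a computable system has finitely many ergodic measures. If $U$ is effectively open and exactly one ergodic measure $\mu$ has $\mu(U)=0$, then $\mu$ is computable, uniformly in $f$, $Q$ and $U$. In particular, if the ergodic measures have pairwise disjoint supports, all of them are computable.
\end{lemma}

\begin{proof}
Every invariant measure is a convex combination of the ergodic ones, so $\{\lambda\in\mathcal I:\lambda(U)=0\}=\{\mu\}$. This set is effectively closed by (E2), and (E1) applies. For the last claim, let $U$ be a finite union of simple balls that misses $\supp\mu$ and covers the other supports.
\end{proof}

\begin{lemma}\label{lem:supports}
In Theorem~\ref{thm:doeblin}, each $a_i$ is continuous and equals $1$ on $\supp\mu_i$. Hence the supports are pairwise disjoint.
\end{lemma}

\begin{proof}
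The $\mu_j$ are linearly independent, so there is a continuous $\varphi$ with $\int\varphi\,d\mu_i=1$ and $\int\varphi\,d\mu_j=0$ for $j\ne i$. By \eqref{eq:mix}, the continuous functions $\frac1p\sum_{j<p}P^{t+j}\varphi$ converge uniformly to $a_i$. So $a_i$ is continuous, and $\int a_i\,d\mu_i=1$ by invariance. Since $a_i\le1$, it equals $1$ on $\supp\mu_i$. The supports are disjoint because $\sum_i a_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (i) follows from Theorem~\ref{thm:doeblin} and the two lemmas.

For (ii), call $f^{-1}(B)$ a \emph{test set} if $B$ is a simple ball of radius less than $r/2$. We claim that a test set $U$ has positive measure for at most one ergodic measure. Suppose that it does for two, $\mu$ and $\mu'$, and choose $E$ with $\mu(E)=1$ and $\mu'(E)=0$. By invariance, $P(x,E)=1$ for $\mu$-almost every $x$, and $P(x',E)=0$ for $\mu'$-almost every $x'$. Taking such $x,x'$ in $U$, we find that $Q_{f(x)}$ and $Q_{f(x')}$ are mutually singular although $\dist(f(x),f(x'))<r$. This proves the claim. Finitely many test sets cover $M$, so $N$ is finite.

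The algorithm has two steps.
\begin{enumerate}
\item Search for test sets $U_1,\dots,U_N$ such that $\lambda(U_1\cup\dots\cup U_N)>0$ for every $\lambda\in\mathcal I$.
\item For each $i$, apply Lemma~\ref{lem:isolate} to $\bigcup_{j\ne i}U_j$.
\end{enumerate}
The condition in step 1 is semi-decidable by (E1) and (E2). It holds if we pick one test set of positive measure for each ergodic measure, so the search ends. At that point each of the $N$ ergodic measures charges some $U_j$, and no $U_j$ is charged by two of them. Hence they can be numbered so that $\mu_i(U_j)>0$ exactly when $i=j$, and step 2 returns $\mu_i$.

Additive noise is covered by Lemma~\ref{lem:additive}. For uniform noise, let $M$ be a torus, or an effectively compact subset of $\R^d$ on which normalized Lebesgue measure is computable and fully supported. Let $Q_y$ be uniform on $B(y,\ve)\cap M$. Since spheres are null, $Q$ is computable from $\ve$. By compactness, the volumes of the sets $B(y,\ve)\cap M$ are at least some $v>0$. Thus $Q_y(A)\le\vol(A)/v$, which gives Doeblin's condition. In (ii), any rational $r\le\ve$ works.
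\end{proof}

In \cite{BRS15}, the memory of a system is the supremum of the mutual information $I(X_0;X_1)$ over all laws of $X_0$.

\begin{corollary}\label{cor:memory}
A computable system of finite memory on an effectively compact space has finitely many ergodic measures, all of them computable.
\end{corollary}

\begin{proof}
Suppose that $P$ fails Doeblin's condition. Apply Lemma~\ref{lem:code} to the family $P(x,\cdot)$, with $U_i=M$ and $\delta=1/2$, and let $X_0$ be uniform on the $n$ resulting points. Fano's inequality gives $I(X_0;X_1)\ge\frac12\log_2n-1$. As $n$ is arbitrary, the memory is infinite.
\end{proof}

\begin{remark}\label{rem:advice}
Without $N$, no algorithm can find even one invariant measure from a program for $f$. Take uniform noise with $\ve=1/8$ on the circle. Let $f_0$ equal $0$ on $J_0=[-\frac18,\frac18]$, equal $\frac12$ on $J_1=[\frac38,\frac58]$, and have slope $2$ elsewhere. For $0<t\le1$, put $f_{i,t}=f_0+t\dist(\cdot,J_i)$. The uniform measure on $J_i$ is ergodic for this system.

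The support of any invariant measure is mapped into itself by $x\mapsto f_{i,t}(x)+\frac18$. This map moves every point outside $J_i$ strictly forward, never jumps over $J_i$, and does not fix the left endpoint of $J_i$. So every such support meets $J_i$. By Lemma~\ref{lem:supports}, the uniform measure on $J_i$ is the only invariant measure.

Now let $f^{(e)}=f_{i,2^{-s}}$ if $e$ enters $H_i$ at step $s$, and $f^{(e)}=f_0$ if $e\notin H_0\cup H_1$. These maps are uniformly computable. An algorithm producing an invariant measure for each of them would decide a separator.
\end{remark}

\section{Proof of Theorem B}

\subsection{Outline of the proof}

We build a sequence of \emph{registers} at smaller and smaller scales. Register $k$ holds $k$ bits, which are read from the position of the current state. Since $\nu$ is singular, a word can be written into register $k$ so that it survives the noise with probability $1-2^{-k}$. At each step, $f$ copies register $k+1$ into register $k$. In doing so it sets bit $e$ to $i$ if $e$ has entered $H_i$ within $k$ steps. Information therefore flows from small scales to large ones with summable error, and in equilibrium bit $e$ of register $e$ tells whether $e$ lies in $H_0$ or in $H_1$.

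The difficulty is that $f$ must be continuous. Each register has a \emph{blank} set, on which it holds no word and $f$ merely interpolates. A computable invariant measure could live on these sets. To exclude this, we place the blank sets so that the noise escapes them with probability bounded below, from every starting point and at every level.

Throughout, $\alpha(\nu)$ is the largest $\nu$-measure of a set of $d$ points. Until the end of the proof of Proposition~\ref{prop:read} we assume that $\alpha(\nu)<1$. We fix a rational $\alpha$ with $\alpha(\nu)\le\alpha<1$, taking $\alpha=0$ if $\nu$ has no atoms.

\subsection{Registers}

A \textbf{cell} is a nonempty finite union of open balls with rational centers and radii. A \textbf{register} is a finite family of labelled cells with pairwise disjoint closures. We write $D(w)$ for the union of the cells with label $w$. The \textbf{blank set} $B$ is the complement of the union of all the cells.

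\begin{lemma}[Placing the blank set]\label{lem:cells}
Let $\delta,\rho>0$. Let $y_1,\dots,y_n$ be points and $K_1,\dots,K_n$ disjoint compact sets with $\nu_{y_i}(K_i)>1-\delta$. Then there is a register with labels in $\{1,\dots,n\}$ and cells of diameter less than $\rho$, such that
\[
\nu_{y_i}(D(i))>1-\delta\ \text{ for all }i,\qquad \nu_y(B)<\alpha+\delta\ \text{ for all }y\in\T^d .
\]
\end{lemma}

\begin{proof}
Decrease $\rho$ so that the distances between the $K_i$ exceed $\rho$, and so that every union of $d$ sets of diameter at most $\rho$ has $\nu$-measure less than $\alpha+\delta$. The second requirement can be met: otherwise, letting $\rho\to0$ and passing to a subsequence, we would find $d$ points of total mass at least $\alpha+\delta$.

Cover $\T^d$ by open boxes $R_1,\dots,R_L$ of diameter less than $\rho$. Let $\Lambda_j$ be the countable set of atoms of the $j$-th marginal of $\nu$. A face orthogonal to the $j$-th axis lies in some hyperplane $\{x_j=t\}$. It can have positive $\nu_y$-measure only if the $j$-th coordinate of $y$ lies in $t-\Lambda_j$. Move the faces slightly outwards, one at a time, so that for each $j$:
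\begin{itemize}
\item the sets $t-\Lambda_j$ belonging to different faces orthogonal to the $j$-th axis are disjoint;
\item none of these sets contains the $j$-th coordinate of any $y_i$.
\end{itemize}
Each move has to avoid only countably many values of $t$, and the diameters can be kept below $\rho$.

Let $\Gamma$ be the union of all faces. Then $\nu_{y_i}(\Gamma)=0$ for every $i$. For arbitrary $y$, at most one face in each of the $d$ directions has positive $\nu_y$-measure. Therefore $\nu_y(\Gamma)<\alpha+\delta$.

The open sets $V_l=R_l\setminus\bigcup_{l'<l}\overline{R_{l'}}$ are disjoint and cover $\T^d\setminus\Gamma$. Discard the empty ones. Each $V_l$ meets at most one $K_i$. Label it $i$ in that case, and arbitrarily otherwise. The sets with label $i$ cover $K_i\setminus\Gamma$, so their union has $\nu_{y_i}$-measure greater than $1-\delta$.

Exhaust each $V_l$ by an increasing sequence of cells $V_l^s$ with closures in $V_l$. For large $s$, these cells satisfy the first inequality of the lemma. Their blank sets $B^s$ are closed and decrease to a subset of $\Gamma$. The function $y\mapsto\nu_y(B^s)$ is upper semicontinuous, so the sets $\{y:\nu_y(B^s)<\alpha+\delta\}$ are open. They increase with $s$ and cover $\T^d$. By compactness, one of them is all of $\T^d$.
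\end{proof}

\begin{proposition}[One level]\label{prop:level}
Given $k\ge1$ and rationals $h,\rho>0$, one can compute a register with labels in $\{0,1\}^k$ and cells of diameter less than $\rho$, finite sets $Y(w)$ of rational points, and a rational $r>0$, such that for every $w\in\{0,1\}^k$:
\begin{enumerate}[(a)]
\item every point of $\T^d$ is at distance less than $h$ from $Y(w)$;
\item $\nu_y(D(w))>1-2^{-k}$ whenever $\dist(y,Y(w))\le r$;
\item $\nu_y(B)<\alpha+2^{-k}$ for every $y\in\T^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that such data exist. Choose a finite set $Z$ such that the open balls $B(z,h/2)$, $z\in Z$, cover $\T^d$. By Lemmas~\ref{lem:additive} and~\ref{lem:code}, there are points $y_{z,w}\in B(z,h/2)$ and disjoint compact sets $K_{z,w}$ with $\nu_{y_{z,w}}(K_{z,w})>1-2^{-k}$. Apply Lemma~\ref{lem:cells} with $\delta=2^{-k}$, and replace each label $(z,w)$ by $w$. This gives (c). The set
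\[
G(w)=\{y:\nu_y(D(w))>1-2^{-k}\}
\]
is open and contains every $y_{z,w}$. Let $Y(w)$ consist of one rational point of $G(w)\cap B(z,h/2)$ for each $z$. Then (a) holds, and (b) holds for small $r$.

The data are finite, and all requirements are semi-decidable. The conditions on diameters and disjointness are strict inequalities between computable numbers. By (E2), each of (a), (b) and (c) asserts that an effectively closed set lies in an effectively open one, so (E1) applies. An exhaustive search therefore finds suitable data.
\end{proof}

\subsection{Construction of the map}\label{sec:map}

Define $\sigma_k\colon\{0,1\}^{k+1}\to\{0,1\}^k$ as follows. For $1\le e\le k$,
\[
\sigma_k(w)_e=\begin{cases}i&\text{if $e$ is enumerated into $H_i$ within $k$ steps, } i\in\{0,1\},\\ w_e&\text{otherwise.}\end{cases}
\]
Let $g\colon\T^d\to\T^d$ be computable and let $\eta\in(0,1/2]$ be rational. We construct maps $f_k$ and levels $(D_k,B_k,Y_k,r_k)$ by induction. Put $f_1=g$ and $h_1=\eta/4$, and obtain level $1$ from Proposition~\ref{prop:level} with $h=h_1$ and $\rho=1$. Given $f_k$ and level $k$, proceed as follows.

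\begin{enumerate}
\item Put $h_{k+1}=\min(h_k/2,\,r_k/4)$. Compute a rational $\rho>0$ such that $|x-x'|<\rho$ implies $|f_k(x)-f_k(x')|<h_k$. Obtain level $k+1$ from Proposition~\ref{prop:level} with $h_{k+1}$ and $\rho$.

\item For each cell $V$ of level $k+1$, with label $w$, pick a rational point $x_V\in V$. By (a), we can find $y_V\in Y_k(\sigma_k(w))$ with $|y_V-f_k(x_V)|<h_k$.

\item Find a rational $s>0$ such that the closed $s$-neighborhoods of these cells are disjoint and have diameter less than $\rho$. On the neighborhood of $V$ we have $|y_V-f_k(x)|<2h_k\le1/4$. Let $v_V(x)\in\R^d$ be the shortest vector from $f_k(x)$ to $y_V$; it is a computable function of $x$ there. Put
\[
f_{k+1}(x)=f_k(x)+\sum_V\max\Big(0,\,1-\frac{\dist(x,V)}{s}\Big)\,v_V(x).
\]
\end{enumerate}

The maps $f_k$ are uniformly computable. We have $f_{k+1}=y_V$ on $\overline V$, and $|f_{k+1}-f_k|\le2h_k$ everywhere. Since $h_{k+1}\le h_k/2$, the sequence converges to a computable map $f$ with $|f-f_k|\le4h_k$. In particular $|f-g|\le\eta$ and $|f-f_{k+1}|\le r_k$. Combining the last bound with (b) gives the key property of $f$:
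\begin{equation}\label{eq:copy}
x\in\overline{D_{k+1}(w)}\quad\Longrightarrow\quad\nu_{f(x)}\big(D_k(\sigma_k(w))\big)>1-2^{-k}.
\end{equation}

\subsection{Reading the invariant measures}

\begin{proposition}\label{prop:read}
Let $\nu'$ be a probability measure with $\nu'\le C\nu$, where $C\alpha<1$. Then every invariant measure $\mu$ of $(f,\nu')$ computes a separator.
\end{proposition}

\begin{proof}
We first show that deep registers are rarely blank. Put $b_k=\mu(B_k)$, so that $b_k=\int\nu'_{f(x)}(B_k)\,d\mu(x)$. For $x\notin B_{k+1}$, the integrand is at most $C2^{-k}$ by \eqref{eq:copy}. For $x\in B_{k+1}$, it is at most $C(\alpha+2^{-k})$ by (c). Hence
\[
b_k\le C\alpha\,b_{k+1}+C2^{-k}.
\]
It follows that $\limsup b_k\le C\alpha\limsup b_k$, and so $b_k\to0$.

Now fix $e\in H_i$. For $k\ge e$, let $E_k$ be the union of the sets $D_k(w)$ with $w_e=i$. Since $H_0$ and $H_1$ are disjoint, $w_e=i$ implies $\sigma_k(w)_e=i$. Invariance and \eqref{eq:copy} give
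\[
\mu(E_k)\ge\mu(E_{k+1})-C2^{-k}.
\]
Once $k$ is so large that $e$ has been enumerated, $\sigma_k(w)_e=i$ for every $w$. For such $k$, the same reasoning gives $\mu(E_k)\ge1-b_{k+1}-C2^{-k}$. Thus $\mu(E_k)\to1$, and summing the previous inequalities yields
\begin{equation}\label{eq:bit}
\mu(E_e)\ge1-C2^{1-e}.
\end{equation}

For arbitrary $e\ge 1$, let $F_{e,i}$ be the union of the sets $\overline{D_e(w)}$ with $w_e=i$. The sets $F_{e,0}$ and $F_{e,1}$ are disjoint, nonempty, finite unions of closed rational balls. So the functions
\[
\varphi_e(x)=\frac{\dist(x,F_{e,0})}{\dist(x,F_{e,0})+\dist(x,F_{e,1})}
\]
are uniformly computable. Suppose that $C2^{1-e}\le1/4$. By \eqref{eq:bit}, $\int\varphi_e\,d\mu$ is at most $1/4$ if $e\in H_0$, and at least $3/4$ if $e\in H_1$. Using $\mu$, compute this integral within $1/8$, and accept $e$ if the result exceeds $1/2$. After correction at finitely many $e$, this decides a separator.
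\end{proof}

\begin{proof}[Proof of Theorem B]
If $\alpha(\nu)<1$, Proposition~\ref{prop:read} with $C=1$ proves (i). It also proves (ii), because $g$ and $\eta$ are arbitrary and computable maps are uniformly dense. If $\nu$ has no atoms, then $\alpha=0$ and every $C$ is allowed, which proves (iii). It remains to prove (i) when $\nu$ is carried by $d$ points.

Let $d=1$, so that $\nu$ is the point mass at a computable point $c$. We follow \cite{GHR}. Let $K\subset\T^1$ consist of the points $\sum_{e\in S}4^{-e}$, where $S$ is a separator. This set is nonempty and effectively closed. Write its complement as the union of a computable sequence of rational open arcs $I_n$, and put
\[
u(x)=\sum_{n\ge1}2^{-n}\dist(x,\T^1\setminus I_n),\qquad f(x)=x+u(x)-c .
\]
Then $u$ is computable, vanishes exactly on $K$, and satisfies $u\le\dist(\cdot,K)$. The perturbed system is the map $x\mapsto x+u(x)$. Each point outside $K$ moves monotonically to an endpoint of its complementary arc. By Poincar\'e recurrence, every invariant measure is carried by $K$. Choose uniformly computable piecewise linear functions $\varphi_e$ that equal the $e$-th base-$4$ digit on $K$. Then $\int\varphi_e\,d\mu=i$ for $e\in H_i$, and $\mu$ computes a separator as before.

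Finally, let $d\ge2$. The first marginal $\nu^{1}$ of $\nu$ is computable and singular. The case $d=1$ is now complete, and provides a circle map $g$ for $\nu^{1}$. Put $f(x)=(g(x_1),0,\dots,0)$. If $\mu$ is invariant for $(f,\nu)$, its first marginal is invariant for $(g,\nu^{1})$ and is computable from $\mu$.
\end{proof}

\subsection{Lipschitz maps and state-dependent noise}\label{sec:limits}

The maps built above have no prescribed modulus of continuity. Some loss of regularity is unavoidable.

\begin{proposition}
There is a computable singular $\nu$ on the circle such that, for every computable Lipschitz map $f$, all ergodic measures of $(f,\nu)$ are computable.
\end{proposition}

\begin{proof}
Let the binary digits of $\xi$ be independent, the $n$-th being $0$ with probability $(1+\beta_n)/2$, where $\beta_n=1/(2\sqrt n)$. Since $\sum\beta_n^2=\infty$, the law $\nu$ of $\xi$ is singular \cite{Kak}. We prove an inequality of Doeblin--Fortet type \cite{DF} for the $\frac12$-H\"older seminorm $[\varphi]$.

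Let $\rho_n$ be the density obtained by averaging $\nu$ over the dyadic intervals of length $2^{-n}$. Put $\psi_n(y)=\int\varphi(y+t)\rho_n(t)\,dt$, so that $P\varphi=(\lim_n\psi_n)\circ f$. The difference $\Delta_n=\psi_n-\psi_{n-1}$ equals
\[
\Delta_n(y)=\beta_n\sum_{|I|=2^{1-n}}\frac{\nu(I)}{|I|}\Big(\int_{I^-}\varphi(y+t)\,dt-\int_{I^+}\varphi(y+t)\,dt\Big),
\]
where $I^-$ and $I^+$ are the left and right halves of the dyadic interval $I$. Hence $|\Delta_n|\le\frac12\beta_n[\varphi]2^{-n/2}$ and $|\Delta_n'|\le\beta_n[\varphi]2^{n/2}$. Therefore
\[
\sum_{n>n_0}|\Delta_n(y)-\Delta_n(y')|\le\beta_{n_0}[\varphi]\sum_n\min\big(2^{-n/2},2^{n/2}|y-y'|\big)\le7\beta_{n_0}[\varphi]\,|y-y'|^{1/2}.
\]
Also, $\psi_{n_0}$ is Lipschitz with constant at most $\|\varphi\|_\infty$ times the total variation of $\rho_{n_0}$. Choosing $n_0$ large in terms of the Lipschitz constant of $f$, we obtain $C$ such that $[P\varphi]\le\frac12[\varphi]+C\|\varphi\|_\infty$. By iteration, $[P^n\varphi]\le2^{-n}[\varphi]+2C\|\varphi\|_\infty$.

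Let $\mu\ne\mu'$ be ergodic. They are mutually singular, so there is a Lipschitz $\varphi$ with $|\varphi|\le1$ and $\int\varphi\,d\mu-\int\varphi\,d\mu'\ge1$. A subsequence of the Ces\`aro averages of $P^n\varphi$ converges uniformly to a function with seminorm at most $2C$. This function equals $\int\varphi\,d\mu$ on $\supp\mu$ and $\int\varphi\,d\mu'$ on $\supp\mu'$. So the supports are at distance at least $(2C)^{-2}$. There are thus finitely many ergodic measures, and Lemma~\ref{lem:isolate} applies.
\end{proof}

Translation invariance was essential only in controlling the blank sets. Without it we still obtain non-computable ergodic measures.

\begin{proposition}\label{prop:general}
Let $Q$ be a computable noise on $\T^d$. Suppose that there is an open ball $W$ such that $Q$ is not Doeblin on any nonempty open subset of $W$. Then some computable $f$ has uncountably many ergodic measures, and hence a non-computable one.
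\end{proposition}

\begin{proof}
Choose a rational point $z$ and a rational $\eta\in(0,1/2]$ with $B(z,2\eta)\subset W$. Proposition~\ref{prop:level} holds for $Q$ and $h\le\eta$ if we drop (c) and require (a) only on $\overline B(z,\eta)$. The proof is the same, with $Z\subset \overline B(z,\eta)$; in Lemma~\ref{lem:cells} we only need to move the faces so that they are null for the finitely many measures $Q_{y_i}$. Run the construction of Section~\ref{sec:map} with $g\equiv z$, and with $\sigma_k$ simply deleting the last bit. All the $f_k$ take values in $\overline B(z,\eta)$, so \eqref{eq:copy} holds with $Q$ in place of $\nu$.

For an infinite binary sequence $\omega$, let $\omega|k$ be its prefix of length $k$, and put
\[
\mathcal K_\omega=\big\{\lambda:\ \lambda\big(\overline{D_k(\omega|k)}\big)\ge1-2^{1-k}\text{ for all }k\big\}.
\]
This set is compact and convex. It is mapped into itself by $P$, by \eqref{eq:copy} and the inequality $(1-2^{-k})^2\ge1-2^{1-k}$. To see that it is nonempty, put $y_0=z$ and choose $y_k\in Y_k(\omega|k)$ with $|y_k-y_{k-1}|<h_k$. These points stay in $\overline B(z,\eta)$, and their limit $y$ satisfies $|y-y_k|\le2h_{k+1}\le r_k$. So $Q_y\in\mathcal K_\omega$ by (b).

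Hence $\mathcal K_\omega$ contains an invariant measure. The numbers $2^{1-k}$ are summable, so almost every ergodic component $\lambda$ of that measure satisfies $\lambda(\overline{D_k(\omega|k)})\to1$. No measure has this property for two different sequences $\omega$.
\end{proof}

\begin{corollary}
Let $Q$ be a computable noise on the circle such that every $Q_y$ has full support. All ergodic measures are computable for every computable $f$ if and only if every arc contains an open arc on which $Q$ is Doeblin.
\end{corollary}

\begin{proof}
Necessity is Proposition~\ref{prop:general}. For sufficiency, a constant map $f\equiv y$ has the unique invariant measure $Q_y$, which is computable. Otherwise the image of $f$ contains an open arc $W$ on which $Q$ is Doeblin, with data $m$ and $\gamma$. The function $y\mapsto Q_y(f^{-1}W)$ is positive and lower semicontinuous, so it is at least some $c>0$. Then $m(A)\le\gamma$ implies $P^2(x,A)\le1-c\gamma$ for all $x$, and Theorem~A(i) applies.
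\end{proof}

\section{Proof of Theorem C}

\subsection{Outline of the proof}

For the upper bound we simulate the chain. By \eqref{eq:mix}, $O(n)$ steps suffice for $n$ bits of accuracy. We measure rounding errors in total variation, where they add up and are not amplified by $f$. Rejection sampling then selects one ergodic measure. For the lower bound, we choose $f$ so that the tail of the invariant measure is an indefinite integral of a function that encodes a counting problem.

\subsection{Sampling the ergodic measures}

\begin{definition}\label{def:samp}
A probability measure $\lambda$ on $\T^d$ is \textbf{efficiently samplable} if there are a polynomial $m$ and a randomized polynomial-time algorithm with the following property. On input $1^n$ it outputs a dyadic cube of side $2^{-m(n)}$, and the law of a uniform point of that cube is within $2^{-n}$ of $\lambda$ in total variation.
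\end{definition}

The uniform law on a ball of rational radius has this property: draw cubes of side $2^{-n-O(1)}$ until the center of one lies in the ball, giving up after $O(n)$ attempts.

\begin{proof}[Proof of Theorem C(i)]
The law $\nu$ is a total variation limit of absolutely continuous measures, so it is absolutely continuous. Theorem~\ref{thm:doeblin} and Lemma~\ref{lem:supports} therefore apply. Let $\mu=\mu_1$. Fix a dyadic point $x_0$ with $a_1(x_0)>1/2$. Fix also a finite union $U$ of dyadic cubes that contains $\supp\mu_1$ and misses the other supports. The measure $\sum_i a_i(x_0)\mu_i$ gives $U$ mass greater than $1/2$, and its conditional law on $U$ is $\mu_1$. Implied constants below depend only on the system.

Let $q$ be a large integer, let $m=m(q)$, and let $\tilde\nu$ be the approximation of $\nu$ sampled on input $1^q$. It is a mixture of uniform laws on cubes of side $2^{-m}$. Hence
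\[
\TV{\tilde\nu_y-\tilde\nu_{y'}}\le d\,2^m|y-y'| .
\]
Choose $\ell\ge m+q$, polynomial in $q$, such that $f$ varies by at most $2^{-m-q}$ on cubes of side $2^{-\ell}$. Define $\tilde f$ on each half-open dyadic cube of side $2^{-\ell}$ by evaluating $f$ at the corner, to $\ell$ bits. Then $|\tilde f-f|=O(2^{-m-q})$. So the kernel $\tilde P(x,\cdot)=\tilde\nu_{\tilde f(x)}$ satisfies
\[
\sup_x\TV{\tilde P(x,\cdot)-P(x,\cdot)}\le2^{-q}+d\,2^m\sup_x|\tilde f(x)-f(x)|=O(2^{-q}).
\]

The measure $\tilde P(x,\cdot)$ depends only on the cube of side $2^{-\ell}$ containing $x$, and its density is constant on such cubes. The sequence of cubes visited by the $\tilde P$-chain can thus be simulated exactly, in polynomial time per step. Given that sequence, the final point is uniform in its cube.

Choose $t=O(q)$ with $\theta^t\le2^{-q}$. Draw $j$ uniformly from $\{0,\dots,p-1\}$, up to error $2^{-q}$, and run the chain from $x_0$ for $t+j$ steps. By \eqref{eq:mix}, the final law is within $O(q2^{-q})$ of $\sum_i a_i(x_0)\mu_i$. Repeat the experiment until the final cube lies in $U$, giving up after $O(q)$ trials. The resulting law is within $O(q2^{-q})$ of $\mu_1$. Taking $q=2n+O(1)$ shows that $\mu_1$ is efficiently samplable.

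Now let $R$ be a rational box. Up to an error $2^{-n}$, the number $\mu(R)$ is the average, over the random strings of the sampler, of the fraction of the output cube that lies in $R$. Round this fraction to a multiple of $2^{-n}$. The average then becomes a known multiple of a sum, over all strings of polynomial length, of a nonnegative integer computable in polynomial time. Such a sum is a $\sharpP$ function.
\end{proof}

\begin{remark}
For uniform noise and H\"older $f$, one can take $\ell=O(n)$. Propagating the vector of cube probabilities then gives a deterministic algorithm with running time $2^{O(n)}$. This is the bound of \cite[Theorem B]{BGR}, without unique ergodicity.
\end{remark}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem C(ii)]
Fix a $\sharpP$-complete function $\#(u)=|\{v\in\{0,1\}^{\pi(|u|)}:R(u,v)\}|$, where $\pi$ is a polynomial and $R$ is a polynomial-time predicate. For each $n\ge0$, divide $[2^{-n-2},2^{-n-1}]$ into $2^n$ equal intervals $I_u$, indexed by $u\in\{0,1\}^n$. Divide each $I_u$ into $2^{\pi(n)}$ equal intervals $I_{u,v}$, of length $L_n=2^{-2n-2-\pi(n)}$.

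Define $G$ on $[0,1/2]$ as follows. On $I_{u,v}$ it is the distance to the endpoints of $I_{u,v}$ if $R(u,v)$ holds, and zero otherwise; also $G(0)=0$. Then $G$ is $1$-Lipschitz and polynomial-time computable. It vanishes at the endpoints of every $I_u$, and
\[
\int_{I_u}G=\#(u)\,L_n^2/4 .
\]
Put $F(s)=s+G(s)$ on $[0,1/2]$, where it is nondecreasing, and $F(s)=1-s$ on $[1/2,1]$. Let $f(x)=\ve F(x/\ve)$ on $[0,\ve]$, and $f=0$ on the rest of the circle. This map is $2$-Lipschitz and polynomial-time computable, with values in $[0,\ve/2]$.

For $y\in[0,\ve/2]$, the interval $[y-\ve,y+\ve]$ contains $[0,\ve]$. So every invariant measure $\mu$ has density $1/(2\ve)$ on $[0,\ve]$. This determines the law of $Y=f(X)$ for $X\sim\mu$, and hence determines $\mu$. For $s\in[0,1/2]$,
\[
\mu\big([\ve+\ve s,\tfrac32\ve]\big)=\frac{\mathbb E\,(Y-\ve s)_+}{2\ve}=\frac14\int_0^1(F(z)-s)_+\,dz .
\]
If $G(s)=0$, then $F(s)=s$, and the last integral equals $(\frac12-s)^2+\int_s^{1/2}G$. Writing $I_u=[a,b]$, we obtain
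\[
\mu\big([\ve+\ve a,\ve+\ve b]\big)=\frac{(\frac12-a)^2-(\frac12-b)^2}{4}+\frac{\#(u)\,L_n^2}{16}.
\]
An approximation of the left side with error less than $L_n^2/32$ determines $\#(u)$. The interval and the required precision both have length polynomial in $|u|$.
\end{proof}

\end{document}
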